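\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda^{\alpha}}
\newcommand{\cL}{\mathcal{L}}

\title{Instantaneous loss of regularity for SQG with fractional diffusion via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of C\'ordoba and Mart\'inez-Zoroa that the super-critical dissipative SQG equation has global unique solutions which lose regularity instantly. The main tool is a maximum principle for $N$-fold symmetric perturbations of radial solutions.
\end{abstract}

\section{Introduction}

The surface quasi-geostrophic (SQG) equation describes the temperature on the boundary of a rotating stratified fluid, and since \cite{CMT} it has also served as a two-dimensional model for the 3D Euler equations. We study it on $\R^2\times\R_+$ with fractional diffusion:
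\begin{equation}\label{SQG}
\p_t w+v(w)\cdot\nabla w+\La w=0,\qquad v(w)=\nabla^{\perp}\Lambda^{-1}w,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\p_2,\p_1)$.

Weak solutions of finite energy exist for all time \cite{R}. Smooth solutions are global in the sub-critical case $\alpha>1$ \cite{CW} and in the critical case $\alpha=1$ \cite{KNV,CaV,CVi}.

\subsection{Regularity and ill-posedness for $\alpha\in(0,1)$}

In the super-critical regime the scale-invariant Sobolev exponent is $2-\alpha$. At or above it, the equation is locally well-posed, and globally so for small data \cite{CC,Ju,M}. Small perturbations of radial data also give global solutions \cite{BD}.

Below this exponent, C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} found global unique solutions whose Sobolev norm is small at $t=0$ and unbounded as $t\to0^+$. Their construction extends their inviscid one \cite{CMZ0}; see \cite{CMZO,CMX} for later inviscid results. Guo and Luo \cite{GL} used the same framework to obtain norm inflation for $\alpha=1$, and reproved and extended the oscillatory integral estimates of \cite{CMZ}.

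\subsection{Main result}

We give a new proof of the main theorem of \cite{CMZ}.

\begin{theorem}[C\'ordoba, Mart\'inez-Zoroa]\label{main}
Let $\epsilon>0$, $\alpha\in(0,1)$ and $\beta\in(1,2-\alpha)$. There are $w_0$ with $\|w_0\|_{H^\beta}\le\epsilon$ and a solution $w\in L^\infty(0,\infty;H^1)$ of \eqref{SQG} with datum $w_0$ such that:
\begin{itemize}
\item $w$ is smooth on $\R^2\times(0,\infty)$, and $w\in C((0,\infty);H^m)$ for every $m$;
\item for every $T>0$, $w$ is the only solution in $L^\infty(0,T;H^1)$ with datum $w_0$;
\item $\|w(t_n)\|_{H^\beta}\to\infty$ along a sequence $t_n\to0^+$.
\end{itemize}
\end{theorem}

\begin{remark}
No lemma of \cite{CMZ} is used. The only result about \eqref{SQG} that we quote is local existence for smooth data, recalled in Section~\ref{prelim}.
\end{remark}

\subsection{Strategy of the proof}

As in \cite{CMZ}, we first build global smooth solutions with norm inflation, and then add infinitely many of them, placed far apart. Up to scaling, each one starts from
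\[
N^{\alpha}\big(G(r)+N^{-\beta}f(r)\cos(N\theta)\big),\qquad N\gg1.
\]
The radial part evolves by the fractional heat equation into an exact solution $g$. Its differential rotation winds up the oscillating part, and this increases the $H^\beta$ norm.

The difficulty is global regularity. The growth takes a time of order $N^{-\alpha}$, but $\nabla g$ keeps size $N^\alpha$ for a time of order one, so Gr\"onwall's inequality loses a factor $e^{CN^\alpha}$. In \cite{CMZ} this is overcome with an accurate pseudo-solution. That requires asymptotic expansions of $\La$ and $v$ on oscillating functions, commutator estimates, and stability estimates in fractional Sobolev spaces on successive time intervals. We replace all of this with three observations.

\begin{enumerate}
\item At a global minimum $x$ of an $N$-fold symmetric function $h$, the radial component of $v(h)$ is at most $C_0(|x|/N)^\alpha|\La h(x)|$. It follows that if $C_0|x|^\alpha|\nabla g|\le N^\alpha$, then the $L^2$ and $L^\infty$ norms of $w-g$ \emph{never increase}.
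\item This condition restricts $\nabla g$, whereas the winding is caused by $\nabla v(g)$. If $G$ has a rounded corner along a circle, then $\nabla v(G)$ is as large as we like there while $\nabla G$ stays small. The growth is then so fast that crude $L^2$ bounds suffice for all other terms, diffusion included.
\item Since $\beta>1$, the $L^\infty$ bound on $w-g$ is strong enough to close the usual energy estimate for $w$ itself. One differential inequality gives both global existence and smallness at later times.
\end{enumerate}

The shape of the data, the balance between shear and diffusion, and the gluing of rapidly shrinking pieces to obtain uniqueness all come from \cite{CMZ0,CMZ}. The maximum principle in the first observation appears to be new, but its ingredients have precedents. Riesz transforms are absorbed pointwise by the dissipation in \cite{KN,CVi}, rotational symmetry is used to improve the Biot--Savart kernel in \cite{EJ}, and our convexity argument is that of \cite{CC}. The unboundedness of singular integrals on $L^\infty$, which lies behind the second observation, is a known source of ill-posedness \cite{BL,EM,CMZ0}. We detect the growth by testing against an oscillating function, in the spirit of \cite{CJO}.

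\subsection{Outline of the paper}

Section 2 contains the maximum principle, the radial profile and three elementary estimates. In Section 3 we show that the perturbed radial solution is global and that its $H^\beta$ norm grows. Section 4 glues these solutions and proves Theorem \ref{main}.

\section{Technical lemmas}

\subsection{Notation and preliminaries}\label{prelim}

We fix $\alpha\in(0,1)$ and $\beta\in(1,2-\alpha)$. Polar coordinates are $(r,\theta)$, and $x^\perp=(-x_2,x_1)$. A function is \emph{$N$-fold symmetric} if it is invariant under the rotation by $2\pi/N$ about the origin. We write $\|h\|_{H^s}=\|(1-\Delta)^{s/2}h\|_{L^2}$, $\|h\|_{\dot H^s}=\|\Lambda^sh\|_{L^2}$, $H^\infty=\bigcap_mH^m$, and
\[
B(h):=\|\nabla h\|_{L^\infty}+\|\nabla v(h)\|_{L^\infty}.
\]
Note that $\|v(h)\|_{\dot H^s}=\|h\|_{\dot H^s}$ and
\begin{equation}\label{Bfourier}
B(h)\le C\int|\xi||\hat h(\xi)|\,d\xi\le C\|h\|_{H^3}.
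\end{equation}
For $0<\gamma\le1$ there is $c_\gamma>0$ such that
\[
\Lambda^\gamma h(x)=c_\gamma\,\mathrm{P.V.}\!\int\frac{h(x)-h(y)}{|x-y|^{2+\gamma}}\,dy .
\]

Solutions in $L^\infty_tH^1_x$ are understood in the sense of distributions. Since $H^1\subset L^4$, they satisfy $\p_tw\in L^\infty_tH^{-1}_x$, so they belong to $C_tL^2_x$ and the initial datum makes sense. A \emph{smooth solution} is one that is continuous in time with values in every $H^m$. By the equation, it is then $C^\infty$ in $(x,t)$.

We use the standard local theory (see \cite{CC,Ju}): each datum in $H^\infty$ has a unique maximal smooth solution, which continues as long as its $H^3$ norm stays bounded. By uniqueness, $N$-fold symmetry is preserved. If $g_0\in H^\infty$ is radial, then $g=e^{-t\La}g_0$ is a global smooth solution, because $v(g)$ is parallel to $x^\perp$. Finally, \eqref{SQG} is invariant under
\[
S_\lambda w(x,t):=\lambda^{\alpha-1}w(\lambda x,\lambda^\alpha t).
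\]

Let $w$ be a smooth solution with $\|w(0)\|_{L^2}\le E$, so that $\|w(t)\|_{L^2}\le E$ for all $t$. Let $y=\|w\|_{\dot H^m}$, with $m\ge1$ an integer. The classical calculus inequality \cite[Chapter 3]{MB}
\[
\|\p^\kappa(h_1h_2)-h_1\p^\kappa h_2\|_{L^2}\le C_m\big(\|\nabla h_1\|_{L^\infty}\|h_2\|_{\dot H^{m-1}}+\|h_1\|_{\dot H^m}\|h_2\|_{L^\infty}\big),\qquad|\kappa|=m,
\]
gives $yy'+\|w\|^2_{\dot H^{m+\alpha/2}}\le C_mB(w)y^2$. By interpolation, $\|w\|_{\dot H^{m+\alpha/2}}^2\ge y^2(y/E)^{\alpha/m}$. Hence
\begin{equation}\label{energy}
y'\le y\big(C_mB(w)-(y/E)^{\alpha/m}\big).
\end{equation}
(A solution that vanishes at some time stays zero, so we may always assume $y>0$.) This has two consequences.
\begin{itemize}
\item A smooth solution continues as long as $B(w)$ stays bounded.
\item There is $\epsilon_0\in(0,1)$ such that data in $H^\infty$ with $\|w(0)\|_{H^3}\le\epsilon_0$ have global smooth solutions, bounded in $H^3$. Indeed, take $m=3$ and $E=\epsilon_0$. At $y=1$ the right side of \eqref{energy} is at most $C-\epsilon_0^{-\alpha/3}<0$, so $y$ stays below $1$.
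\end{itemize}

\subsection{A maximum principle around radial solutions}

The stream function of an $N$-fold symmetric function repeats its values along each circle at intervals of length $2\pi r/N$. Rolle's theorem turns this into a bound for the radial velocity.

\begin{lemma}\label{key}
There is $C_0\ge1$, depending only on $\alpha$, with the following property. If $N\ge3$ and $h\in H^\infty$ is $N$-fold symmetric and attains its global minimum at $x\ne0$, then
\[
\Big|v(h)(x)\cdot\frac{x}{|x|}\Big|\le C_0\Big(\frac{|x|}{N}\Big)^{\alpha}\big(-\La h(x)\big).
\]
\end{lemma}

\begin{proof}
Let $e=x/|x|$, $\rho=2\pi|x|/N$ and $k_\rho(z)=\frac1{2\pi}(|z|^2+\rho^2)^{-1/2}$, so that $k_0$ is the kernel of $\Lambda^{-1}$. Consider the regularized stream function
\[
\psi(z)=\int\big(k_\rho(z-y)-k_\rho(y)\big)h(y)\,dy .
\]
It is well defined because the bracket is square integrable in $y$, and it is smooth and $N$-fold symmetric. Thus it takes the same value at the two points obtained by rotating $x$ through $\pm2\pi/N$. The segment joining them is perpendicular to $e$ and lies within distance $\rho$ of $x$. By Rolle's theorem it contains a point $x'$ with $e\cdot\nabla^\perp\psi(x')=0$. Therefore
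\begin{equation}\label{Q}
e\cdot v(h)(x)=\mathrm{P.V.}\!\int e\cdot Q(y)\,h(y)\,dy,\qquad Q(y):=(\nabla^\perp k_0)(x-y)-(\nabla^\perp k_\rho)(x'-y).
\end{equation}

Put $d=|x-y|$. The map $(z,\rho)\mapsto\nabla^\perp k_\rho(z)$ is smooth and homogeneous of degree $-2$ on $\R^3\setminus\{0\}$. Since $|x'-y|+\rho\ge d$, we have $|Q(y)|\le Cd^{-2}$. For $d\ge2\rho$ the mean value theorem gives $|Q(y)|\le C\rho d^{-3}$. Together,
\[
|Q(y)|\le Cd^{-2}\min(1,\rho/d)\le C\rho^\alpha d^{-2-\alpha}.
\]

Moreover, $\mathrm{P.V.}\int Q=0$. Indeed, the two terms of $Q$ are odd about $x$ and $x'$ respectively, and moving the centre of a disc of radius $R$ from $x'$ to $x$ changes the integral of the second term over it by $O(1/R)$. So in \eqref{Q} we may replace $h(y)$ by $h(y)-h(x)$, which is non-negative. This gives
\[
|e\cdot v(h)(x)|\le C\rho^\alpha\int\frac{h(y)-h(x)}{|x-y|^{2+\alpha}}\,dy=\frac{C\rho^\alpha}{c_\alpha}\big(-\La h(x)\big).\qedhere
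\]
\end{proof}

\begin{lemma}\label{maxp}
Let $N\ge3$, let $w$ be an $N$-fold symmetric smooth solution, and let $g$ be a radial smooth solution with
\begin{equation}\label{cond}
C_0|x|^\alpha|\nabla g(x,t)|\le N^\alpha\qquad\text{for all }x,t.
\end{equation}
Then $\|w(t)-g(t)\|_{L^p}$ is non-increasing for $p=2,4,6,\dots$ and for $p=\infty$.
\end{lemma}

\begin{proof}
The difference $W=w-g$ solves
\begin{equation}\label{W}
\p_tW+v(w)\cdot\nabla W+\cL W=0,\qquad\cL h:=\La h+v(h)\cdot\nabla g.
\end{equation}
The vector $\nabla g$ is parallel to $x$ and vanishes at the origin. So, by Lemma \ref{key} and \eqref{cond}, we have $\cL h\le0$ at any global minimum of an $N$-fold symmetric $h\in H^\infty$.

Fix $t$, $x$ and an even $p$. By convexity, $h(y)=W(y)^p-pW(x)^{p-1}W(y)$ has a global minimum at $y=x$. Hence
\[
\cL(W^p)(x)\le pW(x)^{p-1}\cL W(x).
\]
Now $\int\La(W^p)=0$ because $W^p$ and its gradient are integrable, and $\int v(W^p)\cdot\nabla g=0$ by incompressibility. Thus
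\[
\frac{d}{dt}\int W^p=-p\int W^{p-1}\cL W\le-\int\cL(W^p)=0.
\]
The case $p=\infty$ follows by letting $p\to\infty$.
\end{proof}

Next we show that \eqref{cond} allows arbitrarily strong differential rotation.

\begin{lemma}\label{profile}
There are radial functions $G\in C_c^\infty(\R^2)$ such that
\begin{equation}\label{Gbounds}
|\nabla e^{-t\La}G(x)|\le1,\qquad C_0|x|^\alpha|\nabla e^{-t\La}G(x)|\le1\qquad\text{for all }x\in\R^2,\ t\ge0,
\end{equation}
and such that, writing $v(G)=\Omega(r)x^\perp$, the number $|\Omega'(1)|$ is arbitrarily large.
\end{lemma}

\begin{proof}
Take $\chi_n\in C_c^\infty((0,\frac12))$ with $0\le\chi_n\le1$ and $\chi_n\to1$ pointwise on $(0,\frac12)$, and set
\[
G_n(x)=\int_{||x|-1|}^{\infty}\chi_n(s)\,ds .
\]
Then $G_n$ is smooth, supported in $\{|x|\le2\}$, and $|\nabla G_n|\le1$.

The kernel of $e^{-t\La}$ is an average of Gaussians, hence a radially decreasing probability density, and so it is bounded by $1/(\pi|x|^2)$. It follows that $|\nabla e^{-t\La}G_n|$ is at most $1$ everywhere and at most $16|x|^{-2}$ for $|x|\ge4$. Therefore $|x|^\alpha|\nabla e^{-t\La}G_n|\le4$, and $G_n/(4C_0)$ satisfies \eqref{Gbounds}.

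Write $v(G_n)=\Omega_n(r)x^\perp$. Taking the curl gives $r\Omega_n'+2\Omega_n=-\Lambda G_n$. At $e_1=(1,0)$ we have
\[
|\Omega_n(1)|=|v(G_n)(e_1)|\le\frac1{2\pi}\int_{|y|\le2}\frac{dy}{|e_1-y|}\le3.
\]
On the other hand, $G_n$ attains its maximum at $e_1$, so Fatou's lemma gives
\[
\liminf_{n\to\infty}\Lambda G_n(e_1)\ge c_1\int\frac{\min(||y|-1|,\frac12)}{|e_1-y|^3}\,dy=\infty.
\]
The integral diverges because $|y|-1\ge y_1-1\ge\frac12|y-e_1|$ in a sector with vertex $e_1$. Hence $|\Omega_n'(1)|\to\infty$, and we take $G=G_n/(4C_0)$ with $n$ large.
\end{proof}

\subsection{Other useful bounds}

The first lemma lets us insert Lemma \ref{maxp} into the energy inequality. The other two are needed for the gluing.

\begin{lemma}\label{lip}
For $s\ge3$ and $u,g\in H^\infty$,
\[
B(u)\le C_s\Big(1+B(g)+\|u-g\|_{L^\infty}\|u\|_{\dot H^s}^{1/(s-2)}\Big).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a Schwartz function with $\hat\varphi=1$ on the unit disc, and let $\varphi_\rho(x)=\rho^2\varphi(\rho x)$. Both $\nabla\varphi$ and $\nabla v(\varphi)$ are smooth and $O(|x|^{-3})$, hence integrable. Write
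\[
u=\varphi_\rho*g+\varphi_\rho*(u-g)+(u-\varphi_\rho*u).
\]
We apply Young's inequality to the first two terms, and \eqref{Bfourier} with Cauchy--Schwarz to the third:
\[
B(u)\le CB(g)+C\rho\|u-g\|_{L^\infty}+C_s\rho^{2-s}\|u\|_{\dot H^s}.
\]
Now choose $\rho=\|u\|_{\dot H^s}^{1/(s-2)}$.
\end{proof}

\begin{lemma}\label{stab}
Let $w\in L^\infty(0,T;H^1)$ solve \eqref{SQG}. Let $U\in C^1([0,T];H^3)$ and put $F=\p_tU+v(U)\cdot\nabla U+\La U$. Then, for $t\le T$,
\[
\|w(t)-U(t)\|_{L^2}\le\Big(\|w(0)-U(0)\|_{L^2}+\int_0^t\|F\|_{L^2}\Big)\exp\int_0^t\|\nabla U\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
The difference $D=w-U$ solves $\p_tD+v(w)\cdot\nabla D+\La D=-v(D)\cdot\nabla U-F$. Since $D\in L^\infty_tH^1_x$ and $\p_tD\in L_t^\infty H_x^{-1}$, we may pair this equation with $D$. The transport term drops out, as $v(w)\in H^1$ is divergence free. So $\frac12\frac{d}{dt}\|D\|_{L^2}^2\le\|\nabla U\|_{L^\infty}\|D\|_{L^2}^2+\|F\|_{L^2}\|D\|_{L^2}$, and Gr\"onwall's inequality concludes.
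\end{proof}

\begin{lemma}\label{sum}
Let $u_1,u_2$ be smooth solutions on $[0,1]$, and let $U_z(x,t)=u_1(x,t)+u_2(x-z,t)$. For $|z|$ large, the smooth solution $w_z$ with datum $U_z(0)$ exists on $[0,1]$. For every $m\ge3$,
\[
\lim_{|z|\to\infty}\ \sup_{0\le t\le1}\|w_z(t)-U_z(t)\|_{H^m}=0 .
\]
\end{lemma}

\begin{proof}
The function $U_z$ solves \eqref{SQG} with the error
\[
F_z=v(u_1)\cdot\nabla u_2(\cdot-z)+v(u_2)(\cdot-z)\cdot\nabla u_1 .
\]
For $h_1,h_2\in L^4$ we have $\|h_1\,h_2(\cdot-z)\|_{L^2}\to0$ as $|z|\to\infty$. So $\int_0^1\|F_z\|_{L^2}\to0$ by dominated convergence.

Let $A=\sup_{[0,1]}(B(u_1)+B(u_2))$. Consider any interval $[0,T]\subset[0,1]$ on which $w_z$ exists and $B(w_z)\le A+2$. On it, \eqref{energy} bounds $\|w_z\|_{H^{m+1}}$ independently of $z$ and $T$, while $\|w_z-U_z\|_{L^2}\to0$ uniformly by Lemma \ref{stab}. By interpolation, $\|w_z-U_z\|_{H^m}\to0$ uniformly. In particular $B(w_z)\le A+1$ on $[0,T]$ once $|z|$ exceeds a threshold independent of $T$. By continuity, we may take $T=1$.
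\end{proof}

\section{The perturbed radial solution}

Fix $\delta\in(0,1)$ and put $L=5+60\delta^{-2}$. Take $G$ from Lemma \ref{profile} with
\[
M:=|\Omega'(1)|\ge8L^2 .
\]
Choose a compact interval $I\subset(\frac12,2)$ around $1$ on which $M/2<|\Omega'|<2M$. Choose a smooth $f$ supported in $I$ and normalized by
\[
b:=\Big(\pi\int f(r)^2r\,dr\Big)^{1/2}=\|G\|_{H^2}.
\]
Then $\|f(r)\cos(N\theta+p(r))\|_{L^2}=b$ for any phase $p$ and any integer $N\ge1$. The only parameter left is $N$. Throughout this section $N$ is large, and constants may depend on $\delta$, $G$, $f$ and Sobolev indices, but not on $N$ or $t$.

Let $w$ be the maximal smooth solution with datum
\[
w(0)=N^\alpha G+af(r)\cos(N\theta),\qquad a:=N^{\alpha-\beta},
\]
and set $g=N^\alpha e^{-t\La}G$ and $W=w-g$. By \eqref{Gbounds}, Lemma \ref{maxp} applies. So, as long as $w$ exists,
\begin{equation}\label{Wbounds}
\|W(t)\|_{L^2}\le ab,\qquad\|W(t)\|_{L^\infty}\le Ca.
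\end{equation}
Since $\|\Delta(f\cos N\theta)\|_{L^2}\le4N^2b+C\le5N^2b$, interpolation gives $\|f\cos N\theta\|_{\dot H^\beta}\le5N^\beta b$. Hence
\begin{equation}\label{data}
\|w(0)\|_{L^2}\le2bN^\alpha,\qquad\|w(0)\|_{\dot H^\beta}\le6bN^\alpha.
\end{equation}

To make the datum small we rescale. This is where $\beta<2-\alpha$ is used. Define $\lambda$, which tends to infinity with $N$, by
\[
\lambda^{2-\alpha-\beta}=12bN^\alpha/\delta,
\]
and set $u=S_\lambda w$, $\bar g=S_\lambda g$ and $\mu=N\lambda$. For any $h$ and $s\ge0$,
\begin{equation}\label{scale}
\|S_\lambda h(t)\|_{\dot H^s}=\frac{\delta\,\lambda^{s-\beta}}{12bN^\alpha}\,\|h(\lambda^\alpha t)\|_{\dot H^s}.
\end{equation}
It follows that
\begin{equation}\label{ubounds}
\|u\|_{L^2}\le\lambda^{-\beta},\qquad\|u-\bar g\|_{L^2}\le\mu^{-\beta},\qquad\|u-\bar g\|_{L^\infty}\le C\mu^{\alpha-1}N^{1-\beta}.
\end{equation}
Likewise $\|\bar g\|_{\dot H^s}\le C\lambda^{s-\beta}$ for $s\ge0$, and $\|u(0)\|_{\dot H^s}\le C\mu^{s}$ for integers $s\ge0$. Finally,
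\begin{equation}\label{gbar}
B(\bar g(t))\le C\min(\mu^\alpha,t^{-2/\alpha}).
\end{equation}
The first bound holds because $B(\bar g(t))=\lambda^\alpha B(g(\lambda^\alpha t))\le C\mu^\alpha\|G\|_{H^3}$. The second follows from \eqref{Bfourier} and Cauchy--Schwarz, since $\||\xi|e^{-t|\xi|^\alpha}\|_{L^2}=Ct^{-2/\alpha}$ and $\|\bar g(0)\|_{L^2}\le C$.

\subsection{Using the maximum principle to control the solution}

\begin{lemma}\label{global}
For $N$ large, $u$ and $w$ are global. For every integer $m\ge3$,
\[
\lim_{N\to\infty}\Big(\sup_{t\ge0}\|u(t)\|_{H^1}+\sup_{t\ge\delta}\|u(t)\|_{H^m}\Big)=0.
\]
\end{lemma}

\begin{proof}
Since $\beta>1$ and $\mu$ is a constant times a power of $N$, we can fix an integer $s>m$ so large that
\begin{equation}\label{s}
\lim_{N\to\infty}\mu^{\frac2{s-2}}N^{1-\beta}=0\qquad\text{and}\qquad\beta\Big(1-\frac1s\Big)>1 .
\end{equation}
Let $K(t)=\|u(t)\|_{\dot H^s}^{1/s}$. Combining \eqref{energy} for $E=1$ with Lemma \ref{lip} and \eqref{ubounds}, we get
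\[
sK'\le K\Big(C_*\big(1+B(\bar g)\big)+C_*\mu^{\alpha-1}N^{1-\beta}K^{\frac s{s-2}}-K^\alpha\Big)
\]
for some constant $C_*$. By \eqref{gbar} there is $A$, independent of $N$, such that $K(0)<A\mu$ and $C_*(1+B(\bar g))<\frac12(A\mu)^\alpha$ for all $t$. As long as $K\le A\mu$, the middle term in the bracket is at most
\[
C_*\mu^{\alpha-1}N^{1-\beta}(A\mu)^{1-\alpha+\frac2{s-2}}K^\alpha=C\mu^{\frac2{s-2}}N^{1-\beta}K^\alpha\le\tfrac12K^\alpha,
\]
by \eqref{s}. Therefore
\begin{equation}\label{ode}
sK'\le K\Big(C_*\big(1+B(\bar g)\big)-\tfrac12K^\alpha\Big).
\end{equation}
The right side is negative at $K=A\mu$, so $K$ never reaches this value. Thus $u$ is global and \eqref{ode} holds for all time.

By interpolation, \eqref{ubounds} and \eqref{s},
\[
\|u\|_{\dot H^1}\le\|\bar g\|_{\dot H^1}+\|u-\bar g\|_{L^2}^{1-\frac1s}\|u-\bar g\|_{\dot H^s}^{\frac1s}\le C\lambda^{1-\beta}+C\mu^{1-\beta(1-\frac1s)}\to0 .
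\]

For $t\ge\delta/2$, \eqref{gbar} gives $C_*(1+B(\bar g))\le C'$, with $C'$ independent of $N$. Then \eqref{ode} becomes the linear inequality $(K^{-\alpha})'\ge\frac\alpha s(\frac12-C'K^{-\alpha})$. Integrating from $\delta/2$, we find
\[
K(t)^{-\alpha}\ge\frac{1-e^{-\alpha C'\delta/(2s)}}{2C'}\qquad\text{for }t\ge\delta.
\]
So $\|u(t)\|_{\dot H^s}\le C$ for $t\ge\delta$. Since $\|u\|_{L^2}\le\lambda^{-\beta}\to0$ and $m<s$, interpolation finishes the proof.
\end{proof}

\subsection{Growth of the $H^\beta$ norm}

\begin{lemma}\label{growth}
Let $T=L/(MN^\alpha)$. For $N$ large, $\|w(T)\|_{\dot H^\beta}\ge(\frac L5-1)\,bN^\alpha$.
\end{lemma}

\begin{proof}
Write $v(g)=N^\alpha\Omega(r,t)x^\perp$, so that $\Omega(r,0)=\Omega(r)$, and define
\[
\Phi(r,t)=N^\alpha\int_0^t\Omega(r,\tau)\,d\tau,\qquad\zeta=f(r)\cos\big(N(\theta-\Phi(r,t))\big).
\]
Then $\p_t\zeta+v(g)\cdot\nabla\zeta=0$ and $\|\zeta\|_{L^2}=b$. The function $\Omega(r,t)$ is smooth on $I\times[0,1]$ and does not depend on $N$, while $T\to0$. So for $N$ large we have $M/2<|\p_r\Omega|<2M$ on $I\times[0,T]$, and on this set
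\[
|\p_r\Phi|\le2L,\qquad|\p_r^2\Phi|\le C,\qquad|\p_r\Phi(r,T)|\ge L/2 .
\]
Consequently, for $t\le T$, we have $\|\nabla\zeta\|_{L^\infty}\le CN$ and $\|\nabla\zeta\|_{L^2}\le(2+2L)Nb+C\le3LNb$. By interpolation, $\|\La\zeta\|_{L^2}\le3LN^\alpha b$.

Testing \eqref{W} against $\zeta$, the terms containing $v(g)$ cancel and we get
\[
\frac{d}{dt}\int W\zeta=\int W\,v(W)\cdot\nabla\zeta-\int\zeta\,v(W)\cdot\nabla g-\int W\La\zeta .
\]
By \eqref{Wbounds} and $|\nabla g|\le N^\alpha$, the right side is bounded in absolute value by
\[
ab^2N^\alpha\big(CN^{1-\beta}+1+3L\big)\le4L\,ab^2N^\alpha .
\]
At $t=0$ we have $\int W\zeta=ab^2$. Since $4LN^\alpha T=4L^2/M\le\frac12$, at time $T$ we still have $\int W\zeta\ge\frac12ab^2$.

We now work at time $T$. Let $q=f/\p_r\Phi$ and $\sigma=\sin(N(\theta-\Phi))$, so that $\zeta=-N^{-1}q\,\p_r\sigma$ and $\|q\sigma\|_{L^2}\le2b/L$. Integrating by parts in $r$,
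\[
\frac{ab^2}2\le\int W\zeta\,dx=\frac1N\int\sigma\Big(q\,\p_rW+\frac{(rq)'}{r}W\Big)dx\le\frac1N\Big(\frac{2b}L\|\nabla W\|_{L^2}+Ca\Big).
\]
For $N$ large this gives $\|\nabla W\|_{L^2}\ge\frac L5Nab$. By interpolation and \eqref{Wbounds},
\[
\|W\|_{\dot H^\beta}\ge\frac{\|\nabla W\|_{L^2}^\beta}{\|W\|_{L^2}^{\beta-1}}\ge\Big(\frac{LN}5\Big)^\beta ab\ge\frac L5\,bN^\alpha .
\]
Since $\|g\|_{\dot H^\beta}\le N^\alpha\|G\|_{H^2}=bN^\alpha$, the lemma follows.
\end{proof}

\section{Loss of regularity}

The gluing needs only the following summary of Section 3.

\begin{theorem}\label{block}
For every $\delta\in(0,1)$ and every integer $m\ge3$, there are a global smooth solution $u$ of \eqref{SQG} and a time $t_*\in(0,\delta]$ such that
\[
\|u(0)\|_{H^\beta}\le\delta,\qquad\|u(t_*)\|_{H^\beta}\ge\frac1\delta,\qquad\sup_{t\ge0}\|u(t)\|_{H^1}\le\delta,\qquad\sup_{t\ge\delta}\|u(t)\|_{H^m}\le\delta .
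\]
\end{theorem}

\begin{proof}
Take $u$ from Section 3 with $N$ large, and let $t_*=\lambda^{-\alpha}T$. The first bound follows from \eqref{data} and \eqref{scale}, since $\|h\|_{H^\beta}\le\|h\|_{L^2}+\|h\|_{\dot H^\beta}$. Lemma \ref{growth} and \eqref{scale} give $\|u(t_*)\|_{\dot H^\beta}\ge\frac\delta{12}(\frac L5-1)=1/\delta$. The rest is Lemma \ref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\epsilon\le\epsilon_0$, with $\epsilon_0$ as in Section \ref{prelim}.

\medskip
\noindent\emph{Step 1: finite sums.} We construct smooth solutions $w^{(j)}$ on $[0,1]$ and positive numbers $\delta_j,t_j$, starting from $w^{(0)}=0$, $\delta_0=\epsilon$, $t_0=1$. At stage $j\ge1$, choose $\delta_j$ so small that
\begin{equation}\label{choice}
\delta_j\le\min\Big(\frac{\delta_{j-1}}4,t_{j-1}\Big),\quad\delta_j\exp\int_0^1\|\nabla w^{(j-1)}\|_{L^\infty}\le\frac1j,\quad\frac1{\delta_j}\ge j+1+\sup_{[0,1]}\|w^{(j-1)}\|_{H^\beta}.
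\end{equation}
Let $u_j$ and $t_j\le\delta_j$ be given by Theorem \ref{block} with $\delta=\delta_j$ and $m=j+2$. After translating $u_j$ far enough, Lemma \ref{sum} gives a smooth solution $w^{(j)}$ on $[0,1]$ with datum $w^{(j-1)}(0)+u_j(0)$ and
\[
\sup_{[0,1]}\|w^{(j)}-w^{(j-1)}-u_j\|_{H^{j+2}}\le\delta_j.
\]
The increments $d_j=w^{(j)}-w^{(j-1)}$ therefore satisfy
\begin{equation}\label{incr}
\|d_j(0)\|_{H^\beta}\le\delta_j,\qquad\sup_{[0,1]}\|d_j\|_{H^1}\le2\delta_j,\qquad\sup_{[\delta_j,1]}\|d_j\|_{H^{j+2}}\le2\delta_j,
\end{equation}
and the last condition in \eqref{choice} gives $\|w^{(j)}(t_j)\|_{H^\beta}\ge j$. Note also that $\sum_{j\ge1}2\delta_j\le\epsilon$ and $\sum_{i\ge j}\delta_i\le2\delta_j$.

\medskip
\noindent\emph{Step 2: the limit.} By \eqref{incr}, $w^{(j)}$ converges in $C([0,1];H^1)$, and also in $C([\tau,1];H^m)$ for all $\tau>0$ and all $m$. The limit $w$ solves \eqref{SQG} and is smooth for $0<t\le1$. Its datum $w_0=\sum_jd_j(0)$ satisfies $\|w_0\|_{H^\beta}\le\epsilon$. Moreover $w(1)\in H^\infty$ and $\|w(1)\|_{H^3}\le\epsilon_0$, so $w$ continues for all $t\ge1$ as a smooth solution bounded in $H^3$. In particular $w\in L^\infty(0,\infty;H^1)$.

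\medskip
\noindent\emph{Step 3: uniqueness.} Let $\tilde w\in L^\infty(0,T;H^1)$ be a solution with datum $w_0$. We have $\|w_0-w^{(j-1)}(0)\|_{L^2}\le2\delta_j$. So Lemma \ref{stab} with $U=w^{(j-1)}$, together with \eqref{choice}, gives
\[
\|\tilde w(t)-w^{(j-1)}(t)\|_{L^2}\le\frac2j\qquad\text{for }t\le\min(T,1).
\]
Letting $j\to\infty$ shows that $\tilde w=w$ on this interval. If $T>1$, we apply Lemma \ref{stab} once more, starting at time $1$, with $U=w$.

\medskip
\noindent\emph{Step 4: loss of regularity.} For $i>j$ we have $\delta_i\le t_j$, so the last bound in \eqref{incr} applies to $d_i(t_j)$. Hence
\[
\|w(t_j)\|_{H^\beta}\ge\|w^{(j)}(t_j)\|_{H^\beta}-\sum_{i>j}2\delta_i\ge j-1 .
\]
Since $0<t_j\le\delta_j\to0$, the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. Bourgain and D. Li. Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. \emph{Invent. Math.} 201 (2015).

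\bibitem{BD} A. Bulut and H. Dong. Global well-posedness for supercritical SQG with perturbations of radially symmetric data. arXiv:2402.19439.

\bibitem{CaV} L. Caffarelli and A. Vasseur. Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. \emph{Ann. of Math.} 171 (2010).

\bibitem{CJO} D. Chae, I.-J. Jeong and S.-J. Oh. Illposedness via degenerate dispersion for generalized surface quasi-geostrophic equations with singular velocities. arXiv:2308.02120.

\bibitem{CMX} Q. Chen, C. Miao and Y. Xie. Instantaneous gap loss of Sobolev regularity for the surface quasi-geostrophic equation. arXiv:2610.12011.

\bibitem{CMT} P. Constantin, A. Majda and E. Tabak. Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar. \emph{Nonlinearity} 7 (1994).

\bibitem{CVi} P. Constantin and V. Vicol. Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.} 22 (2012).

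\bibitem{CW} P. Constantin and J. Wu. Behavior of solutions of 2D quasi-geostrophic equations. \emph{SIAM J. Math. Anal.} 30 (1999).

\bibitem{CC} A. C\'ordoba and D. C\'ordoba. A maximum principle applied to quasi-geostrophic equations. \emph{Comm. Math. Phys.} 249 (2004).

\bibitem{CMZ0} D. C\'ordoba and L. Mart\'inez-Zoroa. Non existence and strong ill-posedness in $C^k$ and Sobolev spaces for SQG. \emph{Adv. Math.} 407 (2022), 108570.

\bibitem{CMZ} D. C\'ordoba and L. Mart\'inez-Zoroa. Global unique solutions with instantaneous loss of regularity for SQG with fractional diffusion. \emph{Ann. PDE} 10 (2024). arXiv:2303.07178.

\bibitem{CMZO} D. C\'ordoba, L. Mart\'inez-Zoroa and W. O\.za\'nski. Instantaneous continuous loss of regularity for the SQG equation. arXiv:2409.18900.

\bibitem{EJ} T. Elgindi and I.-J. Jeong. Symmetries and critical phenomena in fluids. \emph{Comm. Pure Appl. Math.} 73 (2020).

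\bibitem{EM} T. Elgindi and N. Masmoudi. $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics. \emph{Arch. Ration. Mech. Anal.} 235 (2020).

\bibitem{GL} D. Guo and X. Luo. Norm inflation for the critical SQG equation. arXiv:2512.08816.

\bibitem{Ju} N. Ju. Existence and uniqueness of the solution to the dissipative 2D quasi-geostrophic equations in the Sobolev space. \emph{Comm. Math. Phys.} 251 (2004).

\bibitem{KN} A. Kiselev and F. Nazarov. Global regularity for the critical dispersive dissipative surface quasi-geostrophic equation. \emph{Nonlinearity} 23 (2010).

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg. Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. \emph{Invent. Math.} 167 (2007).

\bibitem{MB} A. Majda and A. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.

\bibitem{M} H. Miura. Dissipative quasi-geostrophic equation for large initial data in the critical Sobolev space. \emph{Comm. Math. Phys.} 267 (2006).

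\bibitem{R} S. Resnick. \emph{Dynamical problems in non-linear advective partial differential equations}. Ph.D. thesis, University of Chicago, 1995.

\end{thebibliography}

\end{document}
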